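# Subcritical Stein fillings of 5-manifolds with finite cyclic fundamental group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Ding–Geiges–Zhang classification of subcritically Stein fillable contact 5-manifolds with finite cyclic fundamental group. It rests on one observation: relative to a circle generating the fundamental group, every basis of the second homology of a filling comes from a decomposition into 2-handles. We also prove uniqueness of the Stein filling for arbitrary identifications of the boundary. The "up to isotopy" clause of the original theorem needs a fixed identification, and we show that it is false without one.

## 1. Introduction

Manifolds are smooth and contact structures are cooriented. Homology has integer coefficients unless stated otherwise.

A *2-handlebody* is a compact connected oriented 6-manifold built from handles of index at most 2. A 6-dimensional Stein domain is *subcritical* if its plurisubharmonic Morse function has no critical points of index 3. So a subcritical Stein filling of a connected 5-manifold is a 2-handlebody.

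Let $L_m$ be the lens space $L(m,1)$ with an open ball removed, so that $L_1=D^3$. Write $\tilde\times$ for the oriented disc bundle with $w_2\ne0$, and $\natural$ for boundary connected sum. The *models* are the 2-handlebodies

$$
\begin{aligned}
A_{m,r}&=(L_m\times D^3)\ \natural_r\,(S^2\times D^4),\\
B_{m,r}&=(L_m\times D^3)\ \natural\ (S^2\tilde\times D^4)\ \natural_{r-1}\,(S^2\times D^4)&&(r\ge1),\\
C_{m,r}&=(L_m\tilde\times D^3)\ \natural_r\,(S^2\times D^4)&&(m\text{ even}).
\end{aligned}
$$

**Theorem 1.** *Let $W$ be a 2-handlebody, for example a subcritical Stein filling, with boundary $M$. Suppose $\pi_1(M)\cong\mathbb Z_m$ with $m\ge1$, and put $r=\operatorname{rank}H_2(M)$.*

*(a) $W$ is diffeomorphic to*

- *$A_{m,r}$ if $w_2(M)=0$;*
- *$B_{m,r}$ if $w_2(M)$ is nonzero on $H_2(M)$;*
- *$C_{m,r}$ in the remaining case, which forces $m$ to be even.*

*In particular, $M$ is the boundary of that model, and $M$ determines the diffeomorphism type of $W$.*

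*(b) Every homotopy class of almost contact structures on $M$ contains a contact structure induced by a subcritical Stein structure on $W$. This Stein structure is unique up to Stein homotopy, and the contact structure so obtained is unique up to isotopy.*

*(c) Let $(W_0,J_0)$ and $(W_1,J_1)$ be any subcritical Stein domains, with their boundaries identified with $M$ in any way. Suppose the induced contact structures $\xi_0,\xi_1$ are homotopic as almost contact structures. Then there is a diffeomorphism $F\colon W_0\to W_1$ such that $F^*J_1$ is Stein homotopic to $J_0$. In particular, $F^*\xi_1$ is isotopic to $\xi_0$.*

### Relation to the original statement

For $m\ge2$, part (a) is the topological part of [DGZ, Theorem 1.1]. That theorem ends by saying that on these manifolds "each homotopy class of almost contact structures contains a unique subcritically Stein fillable contact structure, up to isotopy, with a unique Stein filling, up to Stein homotopy."

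The proof in [DGZ] compares Stein structures on one fixed $W$ with $\partial W=M$. It therefore establishes this sentence in the sense of (b). Arbitrary fillings need not be diffeomorphic relative to $M$, and part (c) covers them, with uniqueness of the contact structure up to contactomorphism.

Read literally, the sentence also claims that $\xi_0$ and $\xi_1$ in (c) are isotopic. We do not prove this, because it is false.

**Theorem 2.** *Let $W$ be a model with a summand $S^2\times D^4$, for example $A_{m,r}$ with $r\ge1$. Every homotopy class of almost contact structures on $\partial W$ contains infinitely many pairwise non-isotopic subcritically Stein fillable contact structures.*

Theorem 1 contains every other assertion of the original theorem. Its proof, in Sections 2 and 3, is independent of Theorem 2.

### Previous work and what is new

The diffeomorphism classification for $m=1$ is due to Bowden, Crowley and Stipsicz [BCS]. The contact classification for fillings without 1-handles is due to Ding, Geiges and van Koert [DGK]. For general $m$, the only proof I know is that of [DGZ]. It has five steps:

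1. The Hambleton–Kreck classification of 2-complexes up to simple homotopy [HK]. The cyclic case goes back to Dyer and Sieradski [DS].
2. The Mazur–Wall classification of stable thickenings [Ma, Wa].
3. Handle slides that remove repetitions from the resulting list.
4. A classification of almost contact and almost complex structures by actions of $H^2$.
5. The h-principles for Stein structures [CE].

We replace steps 1–3 by one directly proved statement, Proposition 4, followed by a choice of basis in $\mathbb Z^{r+1}$. No classification of complexes, thickenings or 5-manifolds is quoted. Step 4 becomes a one-paragraph argument in which all obstruction groups vanish. Step 5 is unchanged.

The simply connected case needs no separate treatment. Proposition 4 also gives diffeomorphisms with prescribed action on homology, which yields (c). To my knowledge, Theorem 2 has not appeared before.

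Two ideas are borrowed. Embedding a model and applying the s-cobordism theorem to its complement is the method of Mazur and Wall. Absorbing Whitehead torsion into a unit of the group ring is familiar from [DS].

### Results used

Put $\Lambda=\mathbb Z[\mathbb Z_m]=\mathbb Z[t]/(t^m-1)$. Besides basic algebraic and differential topology and Gray stability, the proof of Theorem 1 uses the following general theorems.

- **(S)** A compact h-cobordism of dimension at least 6 with zero Whitehead torsion is a product. See [Ke], and [Mi] for the basic properties of torsion.
- **(K)** $SK_1(\Lambda)=0$. Thus a matrix over $\Lambda$ of determinant $\pm1$ is zero in $\operatorname{Wh}(\mathbb Z_m)$. See [BMS] and [Ol].
- **(E)** An almost complex structure on a compact $2n$-manifold, $n\ge3$, built from handles of index less than $n$ is homotopic to a subcritical Stein structure [CE, Theorem 1.5].
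- **(U)** Two subcritical Stein structures on such a manifold are Stein homotopic if they are homotopic as almost complex structures [CE, Theorem 15.14].

## 2. Every homology basis is a handle basis

We begin with a standard algebraic fact.

**Lemma 3.** *The kernel of a surjective $\Lambda$-linear map $\Lambda^p\to\Lambda^n$ is free.*

*Proof.* By induction on $n$ we may take $n=1$, and we may assume $p\ge2$. The map is then a row $(a_1,\dots,a_p)$ generating the unit ideal.

For a suitable integer $k$, the element $a_1+ka_2+\dots+k^{p-1}a_p$ vanishes at no $m$-th root of unity. Replace $a_1$ by it. Then $\Lambda/(a_1)$ is finite, so only finitely many maximal ideals contain $a_1$. By the Chinese remainder theorem, we can add a combination of $a_3,\dots,a_p$ to $a_2$ so that $a_2$ lies in none of them.

Now $ua_1+va_2=1$ for some $u,v$. The invertible matrix $\left(\begin{smallmatrix}u&-a_2\\ v&a_1\end{smallmatrix}\right)$ turns $(a_1,a_2)$ into $(1,0)$. Further column operations give the row $(1,0,\dots,0)$, whose kernel is free. ∎

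Turning the handles of a 2-handlebody $W$ upside down shows:

$$\text{Up to homotopy, $W$ is obtained from $\partial W$ by attaching cells of dimensions 4, 5 and 6.}\tag{1}$$

So $\partial W\subset W$ induces isomorphisms on $\pi_1$, $H_2$ and $H^2$, with any coefficients.

Now let $W$ be as in Theorem 1. A *marking* of $W$ is an orientation-preserving embedding of $T=S^1\times D^5$ in $\operatorname{Int}W$ whose core circle generates $\pi_1(W)$. Put $H=H_2(W,T)$. Identifying $H_1(T)$ with $\mathbb Z$, we have an exact sequence

$$0\to H_2(W)\to H\xrightarrow{\ \partial\ }m\mathbb Z\to0.\tag{2}$$

The group $H_2(W)$ is free because there are no 3-handles. Hence $H\cong\mathbb Z^{r+1}$.

**Proposition 4.** *For every basis $e_0,\dots,e_r$ of $H$, the manifold $W$ is obtained from $T$ by attaching $r+1$ two-handles whose cores represent $e_0,\dots,e_r$, and a collar.*

*Proof.* **Step 1: lift the basis.** First note that $W$ is built on $T$ from 1-handles and 2-handles. To see this, take a decomposition with one 0-handle and add a cancelling pair of indices 1 and 2. Slide the new 1-handle over the others until it represents the chosen generator. Its union with the 0-handle can be taken to be $T$, since homotopic circles in $W$ are isotopic.

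Let $\tilde W$ be the universal cover and $\tilde T$ the preimage of $T$. The handle chain complex of $(\tilde W,\tilde T)$ is a single map
$$d\colon\Lambda^p\to\Lambda^n$$
from degree 2 to degree 1. Since $\tilde T$ is connected, $H_1(\tilde W,\tilde T)=0$. So $d$ is onto and has a right inverse $s$.

By Lemma 3, the module $P=\ker d=H_2(\tilde W,\tilde T)$ is free. Since $d$ splits, $P\otimes_\Lambda\mathbb Z=H$, so $P$ has rank $r+1$. Choose a basis $b_0,\dots,b_r$ of $P$. Together with the columns of $s$, it forms a matrix
$$Q=(\,b_0\,|\cdots|\,b_r\,|\,s\,)\in GL_p(\Lambda).$$

Divide $b_0$ by the unit $\det Q$. Then change the basis by a matrix in $GL_{r+1}(\mathbb Z)$ so that each $b_i$ projects to $e_i$. Now $\det Q=\pm1$, so $[Q]=0$ in $\operatorname{Wh}(\mathbb Z_m)$ by (K).

**Step 2: embed the handles.** The pair $(\tilde W,\tilde T)$ is 1-connected, so the Hurewicz map $\pi_2(\tilde W,\tilde T)\to P$ is onto. Represent each $b_i$ by a disc and project it to $W$.

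By general position the discs miss the core of $T$, so we can push them out of $\operatorname{Int}T$. Since $2+2<6$, we can then make them disjoint and embedded, meeting $T$ exactly along their boundaries. Their tubular neighbourhoods are 2-handles attached to $T$. Let $W'\subset\operatorname{Int}W$ be the union of $T$ and these handles.

By (2), $\pi_1(W')=\mathbb Z/\partial H=\mathbb Z_m$, and this group maps isomorphically to $\pi_1(W)$. On chains of the universal covers relative to $\tilde T$, the inclusion $W'\subset W$ has mapping cone
$$0\to\Lambda^{r+1}\xrightarrow{(b_0|\cdots|b_r)}\Lambda^p\xrightarrow{\ d\ }\Lambda^n\to0 .$$
This complex is acyclic, with torsion $\pm[Q]=0$. So $W'\subset W$ is a simple homotopy equivalence.

**Step 3: the rest is a collar.** Let $N=W\setminus\operatorname{Int}W'$. By (1) for $W'$ and van Kampen's theorem, $\pi_1(N)\to\pi_1(W)$ is an isomorphism. Using (1) for $W$ as well, we see that both boundary inclusions of $N$ are isomorphisms on $\pi_1$.

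By excision in the universal cover, $\partial W'\subset N$ is a homotopy equivalence with zero torsion. By Poincaré–Lefschetz duality, $\partial W\subset N$ is also a homotopy equivalence. So $N$ is a product by (S). ∎

Since $H_1(W,T)=0$, we have $H^2(W,T;G)=\operatorname{Hom}(H,G)$ for every abelian group $G$. Let
$$w\colon H\to\pi_1SO(6)=\mathbb Z_2$$
be the obstruction to extending the product framing of the tangent bundle of $T$ over $W$. Its image in $H^2(W;\mathbb Z_2)$ is $w_2(W)$.

**Corollary 5.** *Let $W_0,W_1$ be marked 2-handlebodies with fundamental group $\mathbb Z_m$. Every isomorphism $\phi\colon H_2(W_0,T)\to H_2(W_1,T)$ preserving $\partial$ and $w$ is induced by a diffeomorphism $W_0\to W_1$ that is the identity on $T$.*

*Proof.* Apply Proposition 4 to a basis $(e_i)$ and to its image $(\phi e_i)$. This describes $W_0$ and $W_1$ by framed links in $\partial T=S^1\times S^4$.

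Corresponding components have the same winding number $\partial e_i$. So the links are homotopic, and hence isotopic because the ambient dimension is 5. Each component has two oriented framings up to homotopy. They give different values of $w$ on the core of the handle, since $\pi_1SO(4)\to\pi_1SO(6)$ is an isomorphism. Hence the framings correspond too.

Carry out the isotopy in a collar just outside $T$, and extend over the handles. ∎

## 3. Proof of Theorem 1

**(a)** By (1), the three cases can be read off from $w_2(W)$. By (2), $H$ has a basis $e_0,\dots,e_r$ with $\partial=(m,0,\dots,0)$. Here $e_1,\dots,e_r$ is a basis of $H_2(W)$. We normalise $w$ while keeping this form of $\partial$.

- Suppose $w_2(W)=0$. Then $W$ is parallelisable. Twisting the marking by the generator of $\pi_1SO(5)$ if necessary, we get $w=0$.
- Suppose $w_2(W)$ is nonzero on $H_2(W)$. Reorder so that $w(e_1)=1$, and add $e_1$ to every other basis vector on which $w$ is nonzero. Then $w=(0,1,0,\dots,0)$.
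- Otherwise $w=(1,0,\dots,0)$. If $m$ were odd, $w=\partial\bmod2$ would come from $H^1(T;\mathbb Z_2)$, giving $w_2(W)=0$. So $m$ is even.

By Corollary 5, each case contains at most one diffeomorphism type for given $m$ and $r$. Since $L_m$ is parallelisable and $H_2(L_m)=0$, the models $A_{m,r}$, $B_{m,r}$, $C_{m,r}$ belong to the first, second and third case respectively. This proves (a).

**(b)** Fix either orientation of $W$. Up to homotopy, almost complex structures on $W$ are the sections of a bundle with fibre
$$SO(6)/U(3)=SO(5)/U(2)\cong\mathbb{CP}^3,$$
and almost contact structures on $M$ are the sections of its restriction to $M$; see [Ge, §8.1]. The Hopf fibration $S^7\to\mathbb{CP}^3$ gives

$$\pi_j(\mathbb{CP}^3)=0\qquad(3\le j\le6).\tag{3}$$

By (1), the obstructions to extending a section from $M$ to $W$ have coefficients in $\pi_3,\pi_4,\pi_5$. Those to extending a homotopy between two sections have coefficients in $\pi_4,\pi_5,\pi_6$. So restriction to $M$ is a bijection on homotopy classes.

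Now (E) gives existence of the Stein structure, and (U) gives its uniqueness. A Stein homotopy induces a path of contact structures on $M$, so Gray stability gives the isotopy.

**(c)** Deform $J_0$ and $J_1$ as almost complex structures until they agree on a collar $M\times[0,1]$, regarded as part of both $W_0$ and $W_1$. Choose a marking $T$ inside this collar. By (1),
$$H_2(W_0,T)=H_2(M\times[0,1],T)=H_2(W_1,T)=:H.$$

Choose a complex trivialisation of the tangent bundle over $T$. It defines relative Chern classes $c_1(J_i)\colon H\to\mathbb Z$. The maps $\partial$, $w$ and $c_1$ can all be computed in the collar, so they are the same for $W_0$ and $W_1$.

Corollary 5 gives a diffeomorphism $F\colon W_0\to W_1$ that is the identity on $T$ and on $H$. Thus $J_0$ and $F^*J_1$ agree on $T$ and have the same relative Chern class.

Take a decomposition of $W_0$ as in Proposition 4. On each core disc the two structures differ by an element of $\pi_2(SO(6)/U(3))$. The connecting map to $\pi_1U(3)=\mathbb Z$ sends this element, up to sign, to the difference of the relative Chern numbers, which is zero. The connecting map is injective because $\pi_2SO(6)=0$.

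So $J_0$ and $F^*J_1$ are homotopic over the union of $T$ and the cores. This union is a deformation retract of $W_0$, so they are homotopic over $W_0$. The same then holds for the undeformed structures, and (U) and Gray stability finish the proof. ∎

## 4. The isotopy clause: proof of Theorem 2

This section uses one further result, due to Barth, Geiges and Zehmisch [BGZ, §§2.1–2.2, Lemma 2.1 and Propositions 2.2–2.3]. It builds on Cieliebak's splitting theorem and on McDuff's method of holomorphic spheres. In our dimension it reads as follows.

> Let $(M^5,\xi)$ be closed, connected and subcritically Stein fillable. There are a Stein surface $V$ and a subcritical filling $U\subset V\times\mathbb C$ of $(M,\xi)$, which is a deformation retract of $V\times\mathbb C$, with the following property. For any Stein filling $W$ of $(M,\xi)$, put
> $$Z=W\cup_M\big((V\times\mathbb{CP}^1)\setminus\operatorname{Int}U\big).$$
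> Then there are an oriented 4-manifold $\mathcal M$ and a smooth proper map $\operatorname{ev}\colon\mathcal M\times\mathbb{CP}^1\to Z$ of degree one. Each sphere $\operatorname{ev}(u,\cdot)$ is homologous to a sphere $\{v\}\times\mathbb{CP}^1$ disjoint from $W$. For $u$ outside a compact set, it is the inclusion of such a sphere.

**Lemma 6.** *Let $W_0,W_1$ be subcritical Stein fillings of the same connected $(M^5,\xi)$, and put $X=W_0\cup_M(-W_1)$. Then $x^3=0$ for all $x\in H^2(X;\mathbb R)$.*

*Proof.* Form $Z_0$ and $Z_1$ as above. By (1) for $U$, there is a closed 2-form $\alpha$ on $V\times\mathbb{CP}^1$, pulled back from $V$, whose restriction to $M$ represents $x|_M$. Note that $\alpha^3=0$.

Since $x|_M$ extends over $W_i$, we can extend $\alpha$ from the complement of $\operatorname{Int}U$ to a closed form $\beta_i$ on $Z_i$. The forms $\beta_i|_{W_i}$ agree on $M$. Together they represent $x$, because $H^2(X;\mathbb R)\to H^2(M;\mathbb R)$ is injective by (1). Therefore
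$$\langle x^3,[X]\rangle=\int_{W_0}\beta_0^3-\int_{W_1}\beta_1^3 .$$

We show that each term vanishes. Fix $i$ and put $\eta=\operatorname{ev}^*\beta_i$. Since $\beta_i^3$ is supported in $W_i$ and $\operatorname{ev}$ is proper of degree one,
$$\int_{W_i}\beta_i^3=\int_{\mathcal M\times\mathbb{CP}^1}\eta^3 .$$

Let $\eta_\infty$ be the pull-back of $\eta$ under $(u,z)\mapsto(u,\infty)$. Then $\eta_\infty^3=0$, as $\dim\mathcal M=4$. The closed form $\eta-\eta_\infty$ restricts to zero on $\mathcal M\times\{\infty\}$. By the stated properties of the spheres, it has compact support and has integral zero over every $\{u\}\times\mathbb{CP}^1$.

Both components of its class in the Künneth decomposition
$$H^2_c(\mathcal M\times\mathbb{CP}^1;\mathbb R)=H^2_c(\mathcal M;\mathbb R)\oplus H^0_c(\mathcal M;\mathbb R)$$
therefore vanish. So $\eta-\eta_\infty=d\theta$ with $\theta$ compactly supported. Then
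$$\eta^3=d\big(\theta\wedge(\eta^2+\eta\wedge\eta_\infty+\eta_\infty^2)\big),$$
and its integral is zero by Stokes' theorem. ∎

*Proof of Theorem 2.* Write $W=W'\natural(\mathbb{CP}^1\times D^4)$ and $M=\partial W$. By Theorem 1(b), the given homotopy class contains a contact structure $\xi$ induced by a subcritical Stein structure on $W$.

Choose a smooth map $\rho\colon S^3\to SU(2)$ of degree one that equals $1$ outside a 3-disc. Define a diffeomorphism of $\mathbb{CP}^1\times S^3$ by
$$f(z,y)=(\rho(y)z,\,y).$$
Form the connected sum away from the support of $f$, and extend $f$ by the identity to $M$. The contact structures $\xi_k=f^k_*\xi$, for $k\in\mathbb Z$, are all subcritically Stein fillable.

*They are homotopic as almost contact structures.* The map $f$ is supported in a tubular neighbourhood of a 2-sphere. Since $2+2<5$, the 2-skeleton of $M$ can be moved off this neighbourhood. So the $\xi_k$ agree over the 2-skeleton, and by (3) they are homotopic.

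*They are pairwise non-isotopic.* Otherwise some $f^k$ with $k\neq0$ is isotopic to a contactomorphism $g$ of $(M,\xi)$. Identifying $\partial W$ with $M$ by the identity and by $g$ gives two subcritical Stein fillings of $(M,\xi)$. Their union is
$$X\cong W\cup_{f^k}(-W)\cong\big(W'\cup_{\mathrm{id}}(-W')\big)\ \#\ \mathbb P(E_k).$$
Here $E_k\to S^4$ is the complex rank 2 bundle with clutching function $\rho^k$, so $\langle c_2(E_k),[S^4]\rangle=\pm k$.

The hyperplane class $h$ of $\mathbb P(E_k)$ satisfies $h^2=-c_2(E_k)$ and evaluates to 1 on a fibre. Hence $\langle h^3,[X]\rangle=\pm k\ne0$, contradicting Lemma 6. ∎
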